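# The Limiting Approximation Ratio of Decentralized Stable Matching Is 2√3 − 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents are paired over several rounds. A pair learns whether it is compatible when it first meets, and the answer never changes. Jeloudar, Lo, Pollner and Saberi showed that the worst-case ratio of decentralized stable matching to the optimal online algorithm lies between 0.316 and 1/2.

We show that the worst-case ratio in round $t$ converges to $2\sqrt3-3\approx0.464$ as $t$ grows, on general graphs with arbitrary probabilities. In particular, stable matching is not a 1/2-approximation. The same constant is the exact worst case over all horizons when the nonzero probabilities are equal or tend to zero. For every instance and every horizon, we raise the guarantee to 0.385. The main proof gradually weakens the benchmark as stable matching runs, and uses a change of measure to separate the two ends of each pair.

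## 1 Introduction

We study the repeated matching model of Jeloudar, Lo, Pollner and Saberi [7]. Each pair $e$ of agents is compatible with a known probability $p_e$, independently of other pairs. A matching is selected in every round, and it reveals the compatibility of its pairs. The reward in a round is the number of compatible pairs selected. The objective is a nonnegative weighted sum of these rewards.

In the stable matching process, SM, compatible pairs stay together and the other agents pair up greedily by probability. The benchmark, OPT, may plan ahead and may separate compatible pairs. Write $\mathrm{SM}_t$ and $\mathrm{OPT}_t$ for their expected rewards in round $t$. Our guarantees hold with any online algorithm in the role of OPT, so they can be summed with arbitrary nonnegative weights.

The main theorem of [7] is that SM is a 0.316-approximation. We first improve this constant without any further assumption.

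**Theorem 1.** *For every instance and every $t$,*
$$\mathrm{SM}_t\ \ge\ \Big(\frac12-\frac{27}{32\mathrm e^2}\Big)\mathrm{OPT}_t\ \ge\ 0.385\cdot\mathrm{OPT}_t .$$

Our main result gives a larger constant when either $t$ is large or the probabilities are small. Throughout, let
$$c^*=2\sqrt3-3=0.4641\ldots,\qquad p_{\max}=\max_e p_e .$$

**Theorem 2.** *For every instance and every $t$,*
$$\mathrm{SM}_t\ \ge\ \big(c^*-2h^{1/4}\big)\mathrm{OPT}_t,\qquad\text{where } h=\min\Big\{\frac{2\ln(t+1)}{t},\ -\ln(1-p_{\max})\Big\}.$$

The error term does not depend on the number of agents. The constant $c^*$ cannot be improved.

**Theorem 3.** *For every $t$ there is a bipartite instance, with all weight on round $t$, such that*
$$\mathrm{SM}_t\le\big(c^*+O(t^{-1/2})\big)\mathrm{OPT}_t$$
*under every tie-breaking rule. Its probabilities can be made arbitrarily small. Under a suitable tie-breaking rule, its nonzero probabilities can also be made equal.*

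Thus the worst-case ratio in round $t$ tends to exactly $c^*$. Since $\mathrm{SM}_t$ is nondecreasing in $t$, Theorems 1 and 2 also give a $(c^*-o(1))$-approximation for the total reward over $T\to\infty$ rounds. For equal probabilities we remove the error term.

**Theorem 4.** *If all nonzero probabilities are equal, then $\mathrm{SM}_t\ge c^*\cdot\mathrm{OPT}_t$ for every $t$.*

One case is not settled. For short horizons with large, unequal probabilities, we prove only Theorem 1.

### 1.1 Technical Ingredients

**Charging and Domination Lemmas.** For Theorem 1, SM sees OPT's outcome on an edge with some probability and an independent outcome otherwise. Shared outcomes pay for edges that both algorithms use. The damage done by independent outcomes is offset by the diminishing returns of OPT's trials at a single agent.

**Thinning Lemma.** For Theorem 2, each trial of SM lowers the success probabilities available to the benchmark, until nothing is left. The cost of this reduction at an agent also covers deleting that agent at a corresponding rate.

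**Planting and Entropy Lemmas.** The Thinning Lemma deletes agents one at a time, whereas SM removes them in pairs. We analyze an artificial process in which agents become ready independently and only ready pairs succeed. No pair is tried twice, so this process is close to the real one in relative entropy.

### 1.2 Relationship with Prior Work

**Decentralized matching.** The closest work is [7], and we know of no later improvement of its bounds for SM. We keep its round-by-round comparison. Our first two lemmas play the roles of its lemmas with the same names.

**Query-commit.** Chen et al. [3] introduced stochastic matching with patience, including a version that queries a matching in each round. Adamczyk [1] proved that sequential greedy is a 1/2-approximation to the best committing policy. His simulation of the optimal policy on a reduced instance is a precursor of our Thinning Lemma. Per-agent bounds of the kind used in our Domination Lemma appear in Gamlath, Kale and Svensson [6].

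**Online edge coloring.** As the probabilities tend to zero, SM behaves like First-Fit edge coloring with one color per round. Favrholdt and Nielsen [5] proved that any algorithm that never rejects a colorable edge is $c^*$-competitive, and that this is tight for Next-Fit. The constant $c^*$ is theirs, and Lemma 3 below recasts their charging argument. Their setting has no random outcomes, no departing agents and no adaptive benchmark. For First-Fit they gave the upper bound $\frac29(\sqrt{10}-1)\approx0.48$ (see also [4]). The graph in Theorem 3 lowers this to $c^*$.

## 2 Stable Matching in General Graphs

Let $G=(V,E)$ be the simple graph of pairs with $p_e>0$, and let $X_e$ indicate that $e$ is compatible. An algorithm *tries* $e$ the first time it selects $e$. An agent is *matched* once one of its trials in SM has succeeded. An edge is *open* if SM has not tried it and both its ends are unmatched.

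> **Stable Matching (SM).** In each round, keep all successful pairs. Then repeatedly select an open edge of largest probability whose ends are not yet paired in this round.

Tie-breaking may depend on the history and on independent randomness. By conditioning, we take both algorithms to be deterministic.

Fix $t$ and ignore later rounds. Let $S$ be the number of successful pairs of SM in round $t$. Let $O$ be the set of successful edges that OPT selects in round $t$. We use two facts.

* **(F1)** If $e$ is open at the start of a round, then in that round SM tries an edge $f$ that meets $e$ and has $p_f\ge p_e$. Possibly $f=e$.
* **(F2)** $O$ is a matching of successful edges tried by OPT, and OPT makes at most $t$ trials at each agent.

### 2.1 Coupling Stable Matching and OPT

We will choose numbers $\theta_1,\dots,\theta_t\in[1/2,1]$. OPT runs on $(X_e)$. When SM tries $f$ in round $i$, it receives the *copied* outcome $X_f$ with probability $\theta_i$. Otherwise it receives a *fresh* Bernoulli$(p_f)$ outcome. Each algorithm has its correct distribution. Given SM's history, the $X_e$ remain independent, and those untried by SM keep their original laws.

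Let $L_i$ be the number of edges of $O$ that are open after $i-1$ rounds. In the next two lemmas, condition on SM's history before round $i$. For open $e$, put $z_e=\Pr[e\in O]$. Let $\mu_v$ be the probability of the edge that SM tries at $v$ in round $i$, with $\mu_v=0$ if there is none. Sums over $e=uv$ range over open edges.

**Lemma 1 (Charging Lemma).**
$$\mathbb E[L_i-L_{i+1}]\le\theta_i\sum_v\mu_v+(1-\theta_i)\sum_{e=uv}z_e(\mu_u+\mu_v).$$

*Proof.* An open edge closes only if it is tried or an adjacent trial succeeds. Consider an edge $f$ tried in this round. It belongs to $O$ with probability $z_f$. A copied success on $f$ closes at most two other edges of $O$, and none if $f\in O$. Since $f\in O$ implies $X_f=1$, these contributions total at most
$$z_f+2\theta_i(p_f-z_f)\le2\theta_ip_f .$$
A fresh success on $f$ has probability $(1-\theta_i)p_f$ and is independent of $O$. It therefore contributes at most $(1-\theta_i)p_fz_e$ for each open edge $e$ adjacent to $f$. Sum over $f$. ∎

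### 2.2 The Domination Lemma

**Lemma 2 (Domination Lemma).**
$$\sum_{e=uv}z_e\Big(1+\frac{t-1}{2}(\mu_u+\mu_v)\Big)\le t\sum_v\mu_v .$$

*Proof.* Fix $v$ with $\mu_v>0$. Mark each open edge $e$ at $v$ independently with probability $\min\{1,\mu_v/p_e\}$. Each trial of OPT at $v$ finds a marked successful edge with conditional probability at most $\mu_v$. By (F2),
$$\sum_{e\ni v}z_e\min\{1,\mu_v/p_e\}\le w_v:=1-(1-\mu_v)^t.\tag{1}$$
Put $g_v=t\mu_v/w_v$ and $\xi_v=(t-1)\mu_v$. The sequence $1-(1-\mu_v)^j$ is concave in $j$, so
$$t\mu_v-w_v=\mu_v\sum_{j=0}^{t-1}\big(1-(1-\mu_v)^j\big)\ge\mu_v\sum_{j=0}^{t-1}\frac jt\,w_v=\frac{\xi_vw_v}{2}.$$
Hence $g_v\ge1+\xi_v/2$. Also $g_v\ge\xi_v$, because $w_v\le1$.

Multiply (1) by $g_v$ and sum over $v$. Consider an open edge $e=uv$ with $\mu_u\ge\mu_v$. By (F1), $\mu_u\ge p_e$. Writing $r=\mu_v/\mu_u$, the coefficient of $z_e$ is therefore at least $g_u+r$. Finally,
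$$g_u+r\ge1+\xi_u(1+r)/2,$$
since this inequality is linear in $r$ and holds at $r=0$ and $r=1$. ∎

### 2.3 Proof of Theorem 1

Let $\rho$ solve $\rho'=\min\{1-\rho/2,\ 2-2\rho\}$ with $\rho(0)=0$. Explicitly, with $x_0=2\ln(3/2)$,
$$\rho(x)=\begin{cases}2(1-\mathrm e^{-x/2}),&x\le x_0,\\ 1-\frac13\mathrm e^{-2(x-x_0)},&x\ge x_0.\end{cases}$$
This function is increasing and concave, and $\rho(1)=1-27/(16\mathrm e^2)$.

Set $R_i=\rho(1-i/t)$ and $\alpha_i=t(R_{i-1}-R_i)$. Average the differential equation over $[1-i/t,\,1-(i-1)/t]$. Monotonicity and concavity give
$$\alpha_i\le1-R_i/2,\qquad \alpha_i\le2-(R_{i-1}+R_i).\tag{2}$$
Choose $\theta_i\in[1/2,1]$ so that
$$\theta_iR_i=\max\Big\{\frac{R_i}2,\ R_i-\frac{(t-1)\alpha_i}{2t}\Big\}.$$
Then $(1-\theta_i)R_i\le(t-1)\alpha_i/(2t)$, and (2) gives $\alpha_i+\theta_iR_i\le1$. Given SM's history before round $i$, Lemmas 1 and 2 yield
$$\begin{aligned}
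\mathbb E[R_{i-1}L_i-R_iL_{i+1}]
&=\frac{\alpha_i}{t}\sum_ez_e+R_i\,\mathbb E[L_i-L_{i+1}]\\
&\le\frac{\alpha_i}t\sum_{e=uv}z_e\Big(1+\frac{t-1}2(\mu_u+\mu_v)\Big)+\theta_iR_i\sum_v\mu_v\\
&\le\sum_v\mu_v .
\end{aligned}$$
The last sum is twice the expected number of new successes of SM in round $i$. Sum over $i$, using $L_1=|O|$ and $R_t=0$. We obtain $\rho(1)\,\mathbb E|O|\le2\,\mathbb E S$. ∎

## 3 Long Horizons and Small Probabilities

Let
$$K=\frac1{2c^*}=\frac12+\frac1{\sqrt3},\qquad\kappa=K-\frac12,\qquad
\varphi(x)=\begin{cases}\kappa x/(1-x),&0\le x\le c^*,\\ Kx,&c^*\le x\le1.\end{cases}$$
The function $\varphi$ is increasing, and $\varphi(c^*)=1/2$. An agent that is busy in a fraction $x$ of the rounds will pay a share $\varphi(x)$ of each edge that SM does not try.

**Lemma 3.** *For $x,x'\in[0,1]$:*

1. $(1-x)\varphi(x)+x\max\{\varphi(x),1/2\}=Kx$.
2. *If $x+x'\ge1$, then $\varphi(x)+\varphi(x')\ge1$.*

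*Proof.* The first claim follows by substitution. For the second, we may assume $x\le1/2$ and $x'=1-x$. If $x\ge c^*$, the sum is $K>1$. Otherwise it is
$$\kappa/x'-\kappa+Kx'\ge2\sqrt{\kappa K}-\kappa=1,$$
because $4\kappa K=(1+\kappa)^2$. ∎

### 3.1 Running Stable Matching in Continuous Time

Take $h$ from Theorem 2 and put $\varepsilon=h^{1/4}$. We assume $\varepsilon\le1/4$, since otherwise the theorem is trivial.

Let $\lambda_e=-\ln(1-p_e)\in(0,\infty]$ and $\ell_e=\min\{\lambda_e,h\}$. Call $e$ *heavy* if $\lambda_e>h$. A coin has *hazard* $\lambda$ if it succeeds with probability $1-\mathrm e^{-\lambda}$. Represent $X_e$ as the OR of two independent coins with hazards $\ell_e$ and $\lambda_e-\ell_e$. Let $B$ be the set of edges whose second coin succeeds. Every edge of $B$ is heavy. **We condition on $B$ until Section 3.5.**

Perform SM's trials one after another, respecting the order of the rounds. To try $f$, *sweep* a depth variable from $0$ to $\ell_f$ at unit speed. A clock *rings* at rate one, and a ring ends the sweep. SM is told that the trial succeeded if the clock rang or $f\in B$. This reproduces SM exactly.

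A *run* is the full record of these sweeps. Let $A$ be its total duration. The *exposure* $a_v$ is the time spent so far sweeping edges at $v$. At the end of the run, let $S_B$ count the successes without a ring. Let $Z$ be the set of unmatched agents that took part in at least $t/2$ heavy trials.

### 3.2 The Thinning Lemma

A *state* $s$ assigns a depth $s_{v,f}\in[0,\ell_f]$ to each agent $v$ and incident edge $f$, with at most $t$ positive entries per agent. During a run, both entries of $f$ equal the depth to which $f$ has been swept. Define
$$F_v(m)=\{f:s_{v,f}>m\},\qquad d_v(m)=|F_v(m)|.$$

Each state defines a weakened problem for the benchmark. A policy tries distinct edges one at a time, adaptively, with at most $t$ trials at each agent. A trial of $e$ is *plain* for an end $v$ at depth $m$ if both of the following hold:

* $e\notin F_v(m)$;
* fewer than $t-d_v(m)$ of the policy's earlier trials at $v$ were outside $F_v(m)$.

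The *credit* $c_v(m)$ of the trial is $\varphi(d_v(m)/t)$ if it is plain, and $\max\{\varphi(d_v(m)/t),1/2\}$ otherwise. A trial of $e=uv$ uses a fresh coin with hazard
$$\int_0^{\ell_e}\big(1-c_u(m)-c_v(m)\big)^+\,dm .$$

For $W\subseteq V$, the payoff is the size of a maximum matching that avoids $W$ and uses only successful trials and edges of $B$. The policy may still try edges at $W$. Let $\Phi(s,W)$ be the largest expected payoff, and put
$$\Delta_v(s,W)=\Phi(s,W)-\Phi(s,W\cup\{v\})\in[0,1].$$
There are finitely many deterministic policies, and each has a value that is Lipschitz in $s$. Hence $\Phi$ is Lipschitz in $s$.

**Lemma 4 (Thinning Lemma).** *If the state $s'$ is obtained from $s$ by increasing one entry $s_{v,f}$ by $\delta$, then*
$$\Phi(s,W)-\Phi(s',W)\le K\delta\,\big(1-\Delta_v(s',W)\big).$$

*Proof.* Fix any sequence of trials. Pad the trials at $v$ to length $t$ with dummy edges that belong to no $F_v(m)$. At depth $m$, exactly $t-d_v(m)$ of these trials are plain. By Lemma 3(1), their $t$ credits sum to $Kd_v(m)$.

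Passing to $s'$ adds $f$ to $F_v(m)$ on an interval of depths of length $\delta$. A trial that is plain after this addition was plain before it, so no credit decreases. Consequently, along every sequence of trials, hazards only decrease, they change only at $v$, and their total decrease is at most $K\delta$.

Now run an optimal policy for $(s,W)$. Generate each outcome as the OR of its $s'$-coin and an extra coin carrying the difference in hazard. Generate the extra coins from consecutive disjoint intervals of a unit-rate Poisson process $\Pi$ on $[0,K\delta]$. Given $\Pi$, this is a valid policy in state $s'$.

If $\Pi$ is empty, the expected payoff is at most $\Phi(s',W)$. Otherwise, deleting $v$ removes every extra success and loses at most one matching edge. The expected payoff is then at most $1+\Phi(s',W\cup\{v\})$. Since $\Pr[\Pi\ne\emptyset]\le K\delta$, the lemma follows. ∎

**Lemma 5.** *Let $s$ be the final state of any run. If $W$ contains $Z$ and every matched agent, then $\Phi(s,W)=0$.*

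*Proof.* Let $e=uv$ avoid $W$. All of SM's trials at $u$ and $v$ failed, so they were swept completely.

If SM tried $e$, then $e\notin B$ and $e\in F_u(m)\cap F_v(m)$ for all $m<\ell_e$. Both credits are then at least $1/2$.

If SM did not try $e$, then $e$ was always open. By (F1), $d_u(m)+d_v(m)\ge t$ for all $m<\ell_e$. By Lemma 3(2), the credits sum to at least one. Moreover, $e$ is not heavy, since otherwise (F1) would put $u$ or $v$ in $Z$.

In both cases $e\notin B$, and a trial of $e$ has hazard zero. ∎

### 3.3 The Planting Lemma

We now define an artificial law $\mathbb Q$. Each agent draws an independent threshold $M_v$ from the law $\nu$ that equals $0$ with probability $\varepsilon$ and is otherwise $\mathrm{Exp}(1)$. Agent $v$ is *ready* when $a_v\ge M_v$. Put
$$y_v=\varepsilon^{-1}\mathbf 1[v\text{ is ready}],\qquad W_0=\{v:M_v=0\}.$$
The run proceeds as in Section 3.1, except that during the sweep of $uv$ the clock rings at rate $y_uy_v$. In particular, both ends are ready whenever the clock rings.

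**Lemma 6 (Planting Lemma).**
$$\mathbb E_{\mathbb Q}\exp\Big(\varepsilon\big(\Phi(0,W_0)-2S_B-|Z|\big)-2K(\mathrm e^\varepsilon-1)A\Big)\le1 .$$

*Proof.* Give every agent an additional independent alarm, of rate $K-1$ per unit of exposure. Alarms do not affect the run. Let $W$ be the current set of agents that are ready or whose alarm has sounded. Initially $W=W_0$. Given the past, each end of the current edge that lies outside $W$ joins $W$ at rate $K$.

At time $\tau\le A$, set
$$Y_\tau=\exp\big(-\varepsilon\Phi(s,W)-2K(\mathrm e^\varepsilon-1)\tau\big).$$
Suppose $uv$ is being swept. Apply Lemma 4 at both ends and use continuity in $s$. Between changes of $W$, the potential $\Phi$ falls at rate at most $K(1-\Delta_u)+K(1-\Delta_v)$. When an agent $w$ joins $W$, the process $Y$ is multiplied by $\mathrm e^{\varepsilon\Delta_w}$. If $w$ is already in $W$, then $\Delta_w=0$. A ring changes neither $s$ nor $W$.

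The drift of $Y$ is therefore at most
$$KY\sum_{w\in\{u,v\}}\Big(\varepsilon(1-\Delta_w)+(\mathrm e^{\varepsilon\Delta_w}-1)-(\mathrm e^\varepsilon-1)\Big).$$
This is nonpositive, since $\varepsilon\le\mathrm e^\varepsilon-1$ and $\mathrm e^{\varepsilon\Delta}-1\le\Delta(\mathrm e^\varepsilon-1)$ for $\Delta\in[0,1]$. Both $Y$ and $A$ are bounded, so $\mathbb E_{\mathbb Q}[Y_A/Y_0]\le1$.

At the end, $W$ contains every agent matched by a ring. Adding the other $2S_B$ matched agents and $Z$ makes $\Phi$ zero, by Lemma 5. Each addition lowers $\Phi$ by at most one. Thus the final potential is at most $2S_B+|Z|$, which proves the lemma. ∎

### 3.4 The Entropy Lemma

We next attach thresholds to the real run. If $v$ is matched by a ring, let $U_v$ be its final exposure. Otherwise, let $U_v$ be its final exposure plus an independent $\mathrm{Exp}(1)$ variable. Rings occur at rate one, so $U_v$ is $\mathrm{Exp}(1)$. Likewise, given the run up to a moment when an edge at $v$ is being swept, $U_v-a_v$ is $\mathrm{Exp}(1)$.

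Let the variables $N_v$ be independent exponentials of rate $r=1/\varepsilon-1$, and set
$$M_v=(U_v-N_v)^+ .$$
Write $\mathbb P$ for the joint law of the real run and these thresholds. Define readiness, $y_v$ and $W_0$ as before. For an independent $U\sim\mathrm{Exp}(1)$,
$$\Pr[N_v\ge U]=\frac1{1+r}=\varepsilon.\tag{3}$$
In particular, $\mathbb P[v\in W_0]=\varepsilon$.

**Lemma 7 (Entropy Lemma).** $\ \mathrm{KL}(\mathbb P\,\|\,\mathbb Q)\le h\varepsilon^{-2}\,\mathbb E_{\mathbb P}A$.

*Proof.* Let $\mathbb P_0$ be the law under which the run is real and the thresholds are drawn from $\nu$, independently of each other and of the run. In integrals over the run, $uv$ denotes the edge currently being swept.

We use the standard likelihood formula for point processes [2]. On a bounded interval, a process with bounded predictable intensity $\eta$ has density $\exp(\int(1-\eta))\prod_{\text{points}}\eta$ with respect to the unit-rate process. Thus
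$$\frac{d\mathbb Q}{d\mathbb P_0}=\exp\Big(\int_0^A(1-y_uy_v)\,d\tau\Big)\prod_{\text{rings}}y_uy_v.\tag{4}$$

Under $\mathbb P$, the thresholds are independent given the run. Given $U_v=b$, the threshold $M_v$ has an atom of mass $\mathrm e^{-rb}$ at zero and density $r\mathrm e^{-r(b-m)}$ on $(0,b)$. Write $y_v(a)=\varepsilon^{-1}\mathbf 1[a\ge M_v]$. The density of this law relative to $\nu$ is
$$\varepsilon^{-1}\mathbf 1[M_v\le b]\,\mathrm e^{M_v-r(b-M_v)}=y_v(b)\exp\Big(\int_0^b(1-y_v(a))\,da\Big).$$
This is the conditional density for an agent matched by a ring. For any other agent, with final exposure $a$, we average over $b=a+\mathrm{Exp}(1)$ and get
$$\exp\Big(\int_0^{a}(1-y_v)\Big)\int_a^\infty y_v(b)\exp\Big(-\int_a^by_v\Big)\,db=\exp\Big(\int_0^{a}(1-y_v)\Big).$$
Multiplying over all agents,
$$\frac{d\mathbb P}{d\mathbb P_0}=\exp\Big(\int_0^A(2-y_u-y_v)\,d\tau\Big)\prod_{\text{rings}}y_uy_v.\tag{5}$$
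Equations (4) and (5) show that $\mathbb P\ll\mathbb Q$ and
$$\ln\frac{d\mathbb P}{d\mathbb Q}=\int_0^A(1-y_u)(1-y_v)\,d\tau.\tag{6}$$

Under $\mathbb P$, condition on the run up to a time $\tau<A$, but not on the thresholds. Agent $v$ is ready exactly when $N_v\ge U_v-a_v$. By (3), $\mathbb Ey_u=\mathbb Ey_v=1$.

The rest of the current sweep contains a ring with probability at most $h$. Suppose it does not. **The agents $u$ and $v$ are never swept together again.** We may therefore generate their later rings from two independent $\mathrm{Exp}(1)$ clocks, each running in its own agent's further exposure. All other sweeps use separate randomness. An unfinished clock supplies the extra exponential in the definition of $U_u$ or $U_v$.

The variables $U_u-a_u$ and $U_v-a_v$ are at least the values of these two clocks. By (3), both agents are then ready at time $\tau$ with probability at most $\varepsilon^2$. Overall, both are ready with probability at most $h+\varepsilon^2$. Hence
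$$\mathbb E\big[(1-y_u)(1-y_v)\big]=\mathbb E[y_uy_v]-1\le h/\varepsilon^2 .$$
Integrate this bound in (6). ∎

### 3.5 Proof of Theorem 2

For any bounded random variable $\Gamma$, Jensen's inequality gives the standard entropy bound
$$\mathbb E_{\mathbb P}\Gamma\le\ln\mathbb E_{\mathbb Q}\mathrm e^\Gamma+\mathrm{KL}(\mathbb P\,\|\,\mathbb Q).$$
Apply it to the exponent in Lemma 6. Using Lemma 7, $h=\varepsilon^4$ and $\mathrm e^\varepsilon-1\le\varepsilon(1+\varepsilon)$, we get
$$\mathbb E_{\mathbb P}\Phi(0,W_0)\le2\,\mathbb E_{\mathbb P}S_B+\mathbb E_{\mathbb P}|Z|+\big(2K(1+\varepsilon)+\varepsilon\big)\mathbb E_{\mathbb P}A.\tag{7}$$

*The left side.* Run an optimal policy for $(0,\emptyset)$ on independent coins, and discard the matching edges that meet $W_0$. By (3), this shows $\mathbb E_{\mathbb P}\Phi(0,W_0)\ge(1-2\varepsilon)\Phi(0,\emptyset)$. In state $0$ all credits vanish, so a policy that knows $B$ can simulate OPT. Thus the average of $\Phi(0,\emptyset)$ over $B$ is at least $\mathbb E|O|$.

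*The set $Z$.* If $h=-\ln(1-p_{\max})$, no edge is heavy and $Z$ is empty. Otherwise every $v\in Z$ has final exposure $a_v\ge b:=th/2=\ln(t+1)$. Rings occur at rate one and stop the exposure, so for $x<b$,
$$\mathbb P[a_v\ge b]\le\mathrm e^{-(b-x)}\,\mathbb P[a_v\ge x].$$
Integrating over $x\in(0,b)$ gives $\mathbb E_{\mathbb P}a_v\ge t\,\mathbb P[a_v\ge b]$. Since $\sum_va_v=2A$ and $2/t\le2h\le\varepsilon/32$,
$$\mathbb E_{\mathbb P}|Z|\le\frac{\varepsilon}{32}\,\mathbb E_{\mathbb P}A .$$

*Conclusion.* The expected number of rings equals the expected duration, so $\mathbb EA+\mathbb ES_B=\mathbb ES$. Average (7) over $B$ and use $K>33/32$. This gives
$$(1-2\varepsilon)\,\mathbb E|O|\le2K\big(1+\tfrac32\varepsilon\big)\,\mathbb ES .$$
Therefore $\mathbb ES\ge c^*(1-\tfrac72\varepsilon)\,\mathbb E|O|\ge(c^*-2\varepsilon)\,\mathbb E|O|$. ∎

### 3.6 Discussion: Can Stable Matching Do Better?

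We now show that the constant is tight.

*Proof of Theorem 3.* Let $k=\lfloor(4-2\sqrt3)t\rfloor$ and $x=k/(2t)$, so $x=2-\sqrt3+O(1/t)$.

*The agents.* For each $J\subseteq[k]$, each side of the graph contains two groups:

* $2t$ *low* agents, indexed cyclically, with palette $J$;
* $2t-k$ *high* agents, indexed cyclically, with palette $[t]\setminus J$.

*The edges.* Take a left agent with set $J$ and index $j$. For each color $c$ in its palette, add an edge of color $c$ to the right agent of the same kind with index $j+c$ and set
$$J\,\triangle\,[\min\{c-1,k\}].$$
This map on sets is an involution that preserves membership of $c$. So every agent has exactly one edge of each color in its palette. There are no parallel edges, because each group has at least $t$ agents.

Also join every low agent, by uncolored edges, to all high agents on the other side that have the same set $J$.

The palettes at the ends of an edge of color $c$ together contain $[c]$. Those at the ends of an uncolored edge together contain $[t]$.

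*The reward of SM.* Give edges of color $c$ probability $p+(t+1-c)p^2$, and uncolored edges probability $p$. Until the first success, SM tries exactly color class $c$ in round $c$. Indeed, this class is a matching of largest remaining probability, and it meets every other untried edge.

With $N=2^k\cdot2t^2$, there are $Nx$ colored edges between low agents and $N(1-x)^2$ between high agents. For fixed $t$, two or more edges are compatible with probability $O(p^2)$. Hence, as $p\to0$,
$$\mathrm{SM}_t\le pN(1-x+x^2)+O(p^2).$$

*The reward of OPT.* We build a subgraph $H$ of maximum degree at most $t$. Start with all colored edges between low agents. For each $J$, the uncolored edges form two complete bipartite graphs. From each, add
$$\min\{2t(t-|J|),\ t(2t-k)\}=2t\big(t-\max\{|J|,k/2\}\big)$$
edges, with degrees on each side differing by at most one. Such a choice exists: whenever two degrees on one side differ by at least two, move an edge from the larger to the smaller, keeping its other end. Low agents gain at most $t-|J|$ edges, and high agents gain at most $t$.

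For uniformly random $J$, we have $\mathbb E(|J|-k/2)^+\le\sqrt k/4$. Thus
$$|E(H)|\ge N\Big(2-x-\frac{\sqrt k}{2t}\Big).$$
By Kőnig's edge-coloring theorem, $H$ is a union of $t$ matchings. An online algorithm can play them in order until it sees a success, and then keep that edge. So $\mathrm{OPT}_t\ge p|E(H)|-O(p^2)$.

As $p\to0$, the ratio is therefore at most
$$\frac{1-x+x^2}{2-x-\sqrt k/(2t)}+o(1)=c^*+O(t^{-1/2})+o(1).$$
Take $p$ small enough. The same argument applies when all edges have probability $p$ and ties are broken by color, with uncolored edges last. ∎

## 4 Equal Probabilities

With a single edge probability, the loss in Theorem 2 can be avoided by weighting the rounds.

*Proof of Theorem 4.* Let every edge have probability $p$, and put $q=1-p$ and $w=1-q^t$. Run both algorithms on the same outcomes. Give round $i$ the weight $pq^{t-i}/w$, so that the weights sum to one. Let $x_v$ be the total weight of the rounds in which SM pairs $v$, including the rounds after $v$ is matched. Put $\psi=\min\{1,\varphi\}$.

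Consider $e=uv\in O$. If SM tried $e$, charge $1/2$ to each end. Otherwise charge $\psi(x_u)$ to $u$ and $\psi(x_v)$ to $v$. In the second case, (F1) gives $x_u+x_v\ge1$. By Lemma 3(2), the charges total at least $|O|$. It suffices to show that the expected charge to each $v$ is at most $K\Pr[v\text{ is matched}]$.

Fix $v$ and condition on all outcomes of edges not incident to $v$. Until its first success at $v$, SM tries a fixed sequence $f_1,\dots,f_d$ at $v$, in fixed rounds. Let $E_j$ be the event that $f_j$ is the first success. Write
$$\pi_j=\Pr[E_j]=pq^{j-1},\qquad\sigma=\sum_j\pi_j .$$
Let $x$ be the value of $x_v$ when all these trials fail, and let $x_j\ge x$ be its value on $E_j$. Put $D=\sum_j\pi_j(x_j-x)$.

A trial in round $i$ adds the weight of that round to $x_v$. With probability $p$, it also adds the weight $(1-q^{t-i})/w$ of all later rounds. Its expected contribution is exactly $p/w$, so
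$$x+D=\mathbb Ex_v=\sigma/w.\tag{8}$$

Let $b=\max\{\psi(x),1/2\}$. Let $I$ indicate that $O$ has an edge at $v$, and let $I'$ indicate that it has one that SM did not try. Since every edge of $O$ is successful, the charge to $v$ is at most
$$\psi(x)I+\sum_j\mathbf 1[E_j]\Big(b-\psi(x)+\big(\psi(x_j)-b\big)^+I'\Big).$$
By (F2), $\mathbb EI\le w$. Also $\mathbb E[I'\mid E_j]\le w$, because the edges at $v$ untried by SM are still independent and unconditioned. By (8), the expected charge divided by $w$ is at most
$$\big[(1-x)\psi(x)+xb\big]+D\big(b-\psi(x)\big)+\sum_j\pi_j\big(\psi(x_j)-b\big)^+.\tag{9}$$
The bracket is at most $Kx$ by Lemma 3(1). We show that the other two terms total at most $KD$.

If $x\ge c^*$, then $b=\psi(x)$ and $\psi$ is $K$-Lipschitz on $[x,1]$, which gives the claim.

If $x<c^*$, then $b=1/2$. The function $(\psi-1/2)^+$ is convex on $[x,1/K]$, where it rises from $0$ to $1/2$, and it is constant afterwards. Hence
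$$\big(\psi(x_j)-\tfrac12\big)^+\le\gamma(x_j-x),\qquad\text{where }\gamma=\frac{K}{2(1-Kx)}.$$
Moreover,
$$b-\psi(x)=\frac{1-2Kx}{2(1-x)}\le\frac{K(1-2Kx)}{2(1-Kx)}=K-\gamma,$$
which again gives the claim.

By (8) and (9), the expected charge is at most $Kw(x+D)=K\sigma$. Remove the conditioning and sum over $v$ to get $\mathbb E|O|\le2K\,\mathbb ES$. ∎

## 5 Conclusion and Future Directions

Over long horizons, the worst case for decentralized matching is already present in deterministic edge coloring. Allowing the platform to learn, plan and separate successful pairs does not lower the limiting ratio below $2\sqrt3-3$.

The main remaining question is whether the error term in Theorem 2 can be removed for all instances. Our results place the infimum over all instances and all horizons between $0.385$ and $2\sqrt3-3$, and we conjecture that the upper value is correct. Any instance with a noticeably smaller ratio must have a bounded horizon and unequal probabilities that are not all small. It would also be interesting to extend the Thinning and Entropy Lemmas to the capacitated and team models of [7].
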